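\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\torso}{\operatorname{\mathbf{Torso}}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\detection}{\textsc{Width Strong-$\CSP(\Gamma)$ Backdoor Detection}}

\title{Backdoor-Treewidth for CSP via Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian, Ramanujan and Szeider proved that CSP is fixed-parameter tractable when
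the parameter is the treewidth of a strong backdoor into a tractable finite
constraint language. We give a short proof of this theorem, with an explicit
running time, whose only algorithmic tools are minimum cuts and dynamic
programming on a tree decomposition. The main step computes a single set of
variables that has bounded treewidth and contains every minimal backdoor of
treewidth at most $k$. From this set we also recover their results on exact
backdoor detection and on counting.
\end{abstract}

\section{Introduction}

The Constraint Satisfaction Problem (CSP) asks whether values can be assigned to
variables so that a given set of constraints is satisfied. Two kinds of
restriction are well known to make it easy. One limits the way in which the
constraints overlap, for instance by bounding the treewidth of the primal
graph~\cite{Freuder}. The other allows only relations from a tractable
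\emph{constraint language}~$\Gamma$. The second kind extends to instances with a
small \emph{strong backdoor}~\cite{WGS}, that is, a set of variables all of whose
instantiations leave an instance over~$\Gamma$.

Ganian, Ramanujan and Szeider~\cite{GRS} unified the two approaches. They allow
the backdoor to be large, and measure instead the treewidth of its \emph{torso},
the graph that records which backdoor variables interact directly or through the
rest of the instance. The least value attainable is the
\emph{backdoor-treewidth}. A backdoor of small treewidth is easy to use, and the
difficulty lies in finding one. For this, the proof in~\cite{GRS} establishes a
finite-state property of boundaried instances by means of labeled minors, bounds
the size of representatives, solves the problem on highly connected instances,
and combines these parts by recursive understanding.

\subsection{Our Results}

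We give a direct proof of the main theorem of~\cite{GRS} that needs none of these
steps.

\begin{theorem}\label{thm:main}
For every fixed tractable finite constraint language $\Gamma$, CSP is \FPT\
parameterized by the backdoor-treewidth $k$ with respect to $\Gamma$. More
precisely, an instance $\I$ can be decided in time
$2^{2^{\bigoh(k^2)}}|\I|^{\bigoh(1)}$.
\end{theorem}

The algorithm is uniform, and it is given neither $k$ nor a backdoor. We do not
assume that $\Gamma$ is closed under instantiating variables, so a superset of a
backdoor need not be a backdoor. The proof has three parts.

\begin{description}
\item[(a)] To decide satisfiability, it is enough to know a set $Y$ that
\emph{contains} a backdoor and whose torso has bounded treewidth
(Section~\ref{sec:btw}).
\item[(b)] Let $X$ be an unknown minimal backdoor of treewidth at most $k$. If a
set $S$ lies almost entirely in one component outside $X$, then a search tree of
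depth $2k+2$ finds a separator between $S$ and $X$ whose size depends only on $k$
(Section~\ref{sec:sep}). This is the heart of the proof.
\item[(c)] We obtain $Y$ by running the usual top-down construction of a tree
decomposition. Whenever the current boundary $S$ cannot be split, part (b)
applies (Section~\ref{sec:algo}).
\end{description}

The proof of Theorem~\ref{thm:main} uses neither logic nor graph minors. One
application of Courcelle's theorem to $Y$ then gives the exact detection theorem
of~\cite{GRS} (Theorem~\ref{thm:detect} below), and with it their result on
counting.

\begin{corollary}\label{cor:count}
For every fixed \#-tractable finite constraint language $\Gamma$, \#CSP is \FPT\
parameterized by the backdoor-treewidth with respect to $\Gamma$.
\end{corollary}

\subsection{Related Work}

The authors of~\cite{GRS} went on to treat SAT with the base classes Horn,
Anti-Horn and 2CNF~\cite{GRSsat}, and Dreier, Ordyniak and Szeider~\cite{DOS}
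studied the depth of backdoors for CSP. Lokshtanov et al.~\cite{LRSZ} packaged
recursive understanding into a general theorem. It yields non-uniform algorithms,
and its proof again rests on finite-state replacement.

The closest work to ours concerns $\mathcal H$-treewidth~\cite{EGHK}, the
analogue of backdoor-treewidth for a hereditary graph class $\mathcal H$. Exact
non-uniform algorithms for it were given by Agrawal et al.~\cite{AKL}. Jansen,
de~Kroon and W{\l}odarczyk~\cite{JKWapx} obtained a $5$-approximation by adapting
the treewidth algorithm of Robertson and Seymour~\cite{RS}. They observe that a
boundary which cannot be split lies mostly in one base component, and then cut it
off from a deletion set. Part~(c) follows this scheme. Their way of finding the
cut is an exchange argument that relies on $\mathcal H$ being hereditary, and it
does not preserve the optimal width. Part~(b) replaces that argument.

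The search tree in part~(b) measures progress by the size of an extremal minimum
cut. This idea comes from the enumeration of important
separators~\cite{Marx,CLL}, and was combined with branching on local obstructions
in~\cite{JKWsec}. Covering all minimal solutions by a set whose torso has bounded
treewidth is the strategy of treewidth reduction, due to Marx, O'Sullivan and
Razgon~\cite{MOR}. Part~(a) uses the standard fact that constants can be added to
a core~\cite{BJK}. The new ingredient is the local test of
Lemma~\ref{lem:probe}, which lets these ideas work for backdoors of unbounded
size.

\section{Preliminaries}

For a vertex set $W$ we write $N(W)$ and $N[W]$ for its open and closed
neighborhoods. Components are identified with their vertex sets. A set $P$
\emph{separates} $A$ from $S$ if it meets every path from $A$ to $S$, including
paths with one vertex. It may intersect $A$ and $S$. A smallest such set can be
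found in polynomial time by a flow computation.

\subsection{Constraint Satisfaction}

Throughout, $\Gamma$ is a fixed finite set of relations over a fixed nonempty
finite domain $\D$, and $p$ bounds their arities. A \emph{constraint} $c$ consists
of a tuple of variables, not necessarily distinct, and a relation over $\D$ of the
same arity, given as a list of tuples. Its \emph{scope} $\var(c)$ is the set of
its variables. An \emph{instance} $\I$ is a finite set of constraints, and a
\emph{solution} is an assignment to its variables that satisfies them all. We
write $\CSP(\Gamma)$ for the instances that use only relations from $\Gamma$. The
language is \emph{tractable} if satisfiability of these instances can be decided
in polynomial time, and \emph{\#-tractable} if their solutions can be counted in
polynomial time. The counting problem for general instances is \#CSP.

For a partial assignment $\alpha$, the constraint $c|_\alpha$ is obtained by
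keeping the tuples consistent with $\alpha$ and deleting the assigned
coordinates. We put $\I|_\alpha=\{c|_\alpha : c\in\I\}$. A set $X$ of variables is
a \emph{strong backdoor}, or simply a \emph{backdoor}, if
$\I|_\alpha\in\CSP(\Gamma)$ for all $\alpha\colon X\to\D$.

We say that a set $A$ of variables \emph{violates} $c$ if the relation of
$c|_\alpha$ is not in $\Gamma$ for some $\alpha\colon A\cap\var(c)\to\D$. This
depends only on $A\cap\var(c)$, and can be tested by trying every $\alpha$. The
backdoors are exactly the sets that violate no constraint.

We always write $V$ for the set of variables of $\I$ and $G$ for its
\emph{primal graph}, in which two variables are adjacent if they share a scope.
Thus every scope is a clique of $G$.

\subsection{Treewidth}

A \emph{tree decomposition} of a graph is a tree whose nodes carry vertex sets,
called \emph{bags}, such that every edge lies in a bag and the nodes whose bags
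contain any given vertex form a nonempty subtree. Its \emph{width} is the largest
bag size minus one, and the \emph{treewidth} is the least possible width. We use
two basic facts. Every clique lies in a bag. Also, deleting an edge of the tree
leaves two \emph{branches}, and the intersection of the bags at the ends of the
edge separates the vertices that occur in one branch from those that occur in the
other. We also use the standard dynamic program.

\begin{proposition}[\cite{Freuder,Dechter}]\label{prop:dp}
Suppose we are given variables over a domain of size $d$, a tree decomposition on
these variables with bags of size at most $w$, and tables $f_1,\dots,f_m$ of
nonnegative integers, each indexed by the assignments to a subset of some bag.
Then $\sum_\alpha\prod_i f_i(\alpha)$, where $\alpha$ ranges over all assignments,
can be computed in time $d^{w}$ times a polynomial in the input size. If the sum
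is nonzero, an $\alpha$ with nonzero product can be found in the same time.
\end{proposition}

\section{Backdoor-Treewidth}\label{sec:btw}

\begin{definition}[\cite{GRS}]
For $X\subseteq V$, the graph $\torso(X)$ has vertex set $X$, and two of its
vertices are adjacent if $G$ contains a path between them with no internal vertex
in $X$. The \emph{width} of $X$ is the treewidth of $\torso(X)$. The
\emph{backdoor-treewidth} of $\I$ with respect to $\Gamma$ is the least width of a
backdoor.
\end{definition}

In~\cite{GRS} the torso is formed in the incidence graph, which gives the same
graph. Note that $\var(c)\cap X$ and $N(W)$ are cliques of $\torso(X)$ for every
constraint $c$ and every component $W$ of $G-X$. We call a backdoor of width at
most $k$ a \emph{$k$-backdoor}. It is \emph{minimal} if none of its proper subsets
is a $k$-backdoor.

We first show how to use a set that contains a backdoor. An \emph{endomorphism}
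of $\Gamma$ is a map $\D\to\D$ that, applied coordinatewise, sends each relation
of $\Gamma$ into itself. Fix an endomorphism $h$ whose image $B$ is as small as
possible. The next lemma is well known~\cite{BJK}, and we include its proof.

\begin{lemma}\label{lem:core}
Let $\Gamma$ be tractable. Given an instance in $\CSP(\Gamma)$ and a partial
assignment $\beta$ with values in $B$, one can decide in polynomial time whether
$\beta$ extends to a solution.
\end{lemma}

\begin{proof}
Take a new variable $z_b$ for each $b\in B$, and replace each variable $v$
assigned by $\beta$ with $z_{\beta(v)}$. For all $R\in\Gamma$ and
$(b_1,\dots,b_m)\in R\cap B^m$, add the constraint $((z_{b_1},\dots,z_{b_m}),R)$.
The result is in $\CSP(\Gamma)$, and it has a solution with $z_b\mapsto b$ for all
$b$ if and only if $\beta$ extends. It remains to turn an arbitrary solution
$\sigma$ into one of this form. Put $\pi(b)=h(\sigma(z_b))$. By the added
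constraints, $\pi\circ h$ is an endomorphism. Its image is $\pi(B)\subseteq B$, so
$\pi$ permutes $B$ by the choice of $h$. Since $\pi$ preserves each $R\cap B^m$,
so does its power $\pi^{-1}$. Hence $\pi^{-1}\circ h\circ\sigma$ is a solution
with $z_b\mapsto b$.
\end{proof}

\begin{lemma}\label{lem:use}
Let $\Gamma$ be tractable. Given $\I$, a set $Y\subseteq V$, and a tree
decomposition of $\torso(Y)$ with bags of size at most $w$, one can in time
$2^{\bigoh(w)}|\I|^{\bigoh(1)}$ either decide whether $\I$ is satisfiable or
correctly report that $Y$ contains no backdoor.
\end{lemma}

\begin{proof}
Whether $Z\subseteq Y$ violates $c$ depends only on its intersection with the
clique $\var(c)\cap Y$. So Proposition~\ref{prop:dp}, with one Boolean variable
for each element of $Y$, finds a backdoor $Z\subseteq Y$ or shows that there is
none. Suppose it finds $Z$.

For a component $W$ of $G-Y$, let $\I_W$ consist of the constraints whose scope
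meets $W$. Their scopes lie in $N[W]$. For $\alpha\colon N(W)\to\D$, let
$f_W(\alpha)=1$ if $\alpha$ maps $N(W)\setminus Z$ into $B$ and extends to a
solution of $\I_W$, and let $f_W(\alpha)=0$ otherwise. Instantiating $N(W)\cap Z$
puts $\I_W$ into $\CSP(\Gamma)$, so Lemma~\ref{lem:core} computes $f_W(\alpha)$.
Use Proposition~\ref{prop:dp} to decide whether some assignment to $Y$ satisfies
all constraints with scope inside $Y$ and makes every $f_W$ equal to~$1$.

Such an assignment extends to a solution of $\I$, one component at a time.
Conversely, take a solution of $\I$ and apply $h$ to its values outside $Z$. As
$Z$ is a backdoor, the result is again a solution. Its restriction to $Y$ is an
assignment of the required kind.
\end{proof}

The following problem was introduced in~\cite{GRS}, where
Theorem~\ref{thm:detect} is the main technical result.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
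\detection\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} An instance $\I$ and an integer $k\ge0$.\\
\textbf{Objective:} Find a $k$-backdoor of $\I$, or report that there is none.
\end{minipage}}

\begin{theorem}\label{thm:detect}
For every finite $\Gamma$, \detection\ is \FPT.
\end{theorem}

All our results will be derived from the next theorem, which holds for every
finite $\Gamma$.

\begin{theorem}\label{thm:cover}
Given $\I$ and $k$, one can in time $2^{\bigoh(k^3)}|\I|^{\bigoh(1)}$ either
correctly report that there is no $k$-backdoor, or compute a set $Y$ that contains
every minimal $k$-backdoor, together with a tree decomposition of $\torso(Y)$ with
bags of size $2^{\bigoh(k^2)}$.
\end{theorem}

From now on we put
\[
\ell=k+1,\qquad r=p+\ell,\qquad d=2\ell+r4^{\ell},\qquad
s=2\ell(d+1)^{2\ell}+1 .
\]
Note that $4\ell<s=2^{\bigoh(k^2)}$. As in~\cite{GRS}, we begin by bounding the
scopes.

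\begin{redrule}\label{rule}
If some scope has more than $r$ variables, report that there is no $k$-backdoor.
\end{redrule}

The rule is correct because a scope has at most $\ell$ variables inside a
$k$-backdoor, since these form a clique of the torso, and at most $p$ outside it.
We assume below that the rule does not apply.

\section{The Separation Lemma}\label{sec:sep}

In this section we fix a set $S\subseteq V$. The \emph{boundary} of
$F\subseteq V$ is
\[
\partial F=\{v\in F : v\in S \text{ or $v$ has a neighbor outside } F\}.
\]
It separates $F$ from $S$. For $A\subseteq V$, let
$\mu(A)=\min\{|\partial F| : A\subseteq F\subseteq V\}$. This is the least size of
a set $P$ separating $A$ from $S$: given such a $P$, the union $F$ of $P$ and the
components of $G-P$ that meet $A$ has $\partial F\subseteq P$. We recall the
standard fact that there is an extremal minimum cut.

\begin{lemma}\label{lem:closure}
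Given $A\subseteq V$, one can compute in polynomial time a set
$\cl(A)\supseteq A$ such that $|\partial\cl(A)|=\mu(A)$ and
$\mu(A\cup\{v\})>\mu(A)$ for all $v\notin\cl(A)$.
\end{lemma}

\begin{proof}
Write $F^\circ=F\setminus\partial F=\{v\notin S : N[v]\subseteq F\}$. Then
$(F_1\cap F_2)^\circ=F_1^\circ\cap F_2^\circ$ and
$(F_1\cup F_2)^\circ\supseteq F_1^\circ\cup F_2^\circ$, so
\[
|\partial(F_1\cap F_2)|+|\partial(F_1\cup F_2)|\le|\partial F_1|+|\partial F_2|.
\]
Hence the sets $F\supseteq A$ with $|\partial F|=\mu(A)$ are closed under union.
Let $\cl(A)$ be the largest one. It consists of exactly those $v$ with
$\mu(A\cup\{v\})=\mu(A)$, and so can be computed by flows.
\end{proof}

We next choose a few vertices outside a set $F$ that will reveal whether a minimal
backdoor reaches beyond~$F$.

\begin{definition}
The \emph{probe} $Q(F)\subseteq V\setminus F$ is formed as follows, with all
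choices made arbitrarily.
\begin{enumerate}
\item For each $v\in\partial F$ that has a neighbor outside $F$, include one such
neighbor.
\item For each $T\subseteq\partial F$ that violates some constraint $c$ with
$\var(c)\not\subseteq F$, choose one such $c$ and include $\var(c)\setminus F$.
\end{enumerate}
\end{definition}

If $|\partial F|\le2\ell$, then $|Q(F)|\le d$, and $Q(F)$ can be computed in time
$2^{\bigoh(k)}|\I|^{\bigoh(1)}$.

\begin{lemma}\label{lem:probe}
Let $X$ be a minimal $k$-backdoor, $C$ a component of $G-X$, and $F\subseteq V$.
If $Q(F)\subseteq C$, then $X\subseteq F$.
\end{lemma}

\begin{proof}
By minimality, it suffices to show that $X'=X\cap F$ is a $k$-backdoor.

Suppose that $X'$ violates a constraint $c$. Then $\var(c)\not\subseteq F$, since
otherwise $X$ would violate $c$ too. As scopes are cliques,
$\var(c)\cap F\subseteq\partial F$, and so $T=X\cap\partial F$ violates $c$. Let
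$c'$ be the constraint chosen for $T$ in the probe. The variables of $c'$ inside
$F$ lie in $\partial F$. Those outside $F$ lie in $Q(F)\subseteq C$, and hence not
in $X$. Therefore $X\cap\var(c')=T\cap\var(c')$, and $X$ violates $c'$, a
contradiction. So $X'$ is a backdoor.

To bound its width, we show that $\torso(X')$ is a subgraph of $\torso(X)$. Let
$M=F\setminus C$, so that $X'=X\cap M$. Suppose $v\in M$ has a neighbor outside
$M$. Either that neighbor is in $C$, or it is outside $F$, and then $v$ has a
neighbor in $Q(F)\subseteq C$. In both cases $v\in N(C)\cap M\subseteq X'$. Now
consider a path between $x,y\in X'$ with no internal vertex in $X'$. If it stays
in $M$, then it has no internal vertex in $X$. If it leaves $M$, then by what we
just showed it can leave only at $x$ and return only at $y$, and $x,y\in N(C)$.
Either way, $xy$ is an edge of $\torso(X)$.
\end{proof}

\begin{lemma}[Separation Lemma]\label{lem:sep}
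Given $S$, one can compute in time $2^{\bigoh(k^2)}|\I|^{\bigoh(1)}$ a set $P$
with $|P|<s$ and the following property. If $X$ is a minimal $k$-backdoor and some
component $C$ of $G-X$ has $|S\setminus C|\le\ell$, then $P$ separates $X$
from~$S$.
\end{lemma}

\begin{proof}
Build a search tree whose root is labeled $\emptyset$. A node labeled $A$ has a
child labeled $A\cup\{q\}$ for each $q\in Q(\cl(A))$ with
$\mu(A\cup\{q\})\le2\ell$. Every label has $|\partial\cl(A)|=\mu(A)\le2\ell$, so
every node has at most $d$ children. By Lemma~\ref{lem:closure}, $\mu$ strictly
increases from parent to child, so the depth is at most $2\ell$ and there are at
most $(d+1)^{2\ell}$ nodes. Let $P$ be the union of the sets $\partial\cl(A)$ over
all labels $A$. Then $|P|<s$.

Let $X$ and $C$ be as in the statement, and put $U=V\setminus C$. Then
$\partial U\subseteq N(C)\cup(S\setminus C)$, and $|N(C)|\le\ell$ because $N(C)$
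is a clique of $\torso(X)$. Hence $\mu(A)\le2\ell$ for every $A\subseteq U$. Take
a deepest node whose label $A$ is a subset of $U$. Any $q\in Q(\cl(A))\cap U$
would give a deeper one, so $Q(\cl(A))\subseteq C$. By Lemma~\ref{lem:probe} we
have $X\subseteq\cl(A)$, and so $\partial\cl(A)\subseteq P$ separates $X$
from~$S$.
\end{proof}

\section{The \FPT\ Algorithms}\label{sec:algo}

\subsection{Covering the Minimal Backdoors}

\begin{lemma}\label{lem:split}
Given $S\subseteq V$ with $|S|=s$, one can compute in time
$2^{\bigoh(k^3)}|\I|^{\bigoh(1)}$ a set $P$ with $|P|<s$ such that
$|K\cap S|+|P|<s$ for every component $K$ of $G-P$ that meets a minimal
$k$-backdoor.
\end{lemma}

\begin{proof}
For each of the at most $s^{2\ell+2}$ pairs of $(\ell+1)$-element subsets
$S_1,S_2\subseteq S$, not necessarily disjoint, test whether a set $P$ of at most
$\ell$ vertices separates $S_1$ from $S_2$. If so, return $P$. Every component $K$
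of $G-P$ then misses $S_1$ or $S_2$, so $|K\cap S|+|P|\le(s-\ell-1)+\ell<s$.

If all tests fail, return the set $P$ of Lemma~\ref{lem:sep}. Let $X$ be a minimal
$k$-backdoor. It suffices to find a component $C$ of $G-X$ with
$|S\setminus C|\le\ell$. Indeed, $P$ then separates $X$ from $S$, so that
$K\cap S=\emptyset$ whenever $K$ meets $X$.

Take a tree decomposition of $\torso(X)$ with bags of size at most $\ell$. For
each component $C$ of $G-X$, attach a leaf with bag $N[C]$ to a node whose bag
contains $N(C)$. By duplicating the original nodes, make all degrees at most
three. This gives a tree decomposition of $G$ in which adjacent bags share at most
$\ell$ vertices. Since all tests failed, each edge of the tree has a branch in
which at most $\ell$ vertices of $S$ occur. Direct the edge away from such a
branch, and let $t$ be a node with no outgoing edge. If the bag of $t$ had size at
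most $\ell$, we would get $s\le\ell+3\ell$, which is false. So $t$ is one of the
attached leaves, with bag $N[C]$. All of $V\setminus C$ occurs in the branch
opposite $t$, and hence $|S\setminus C|\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply Reduction Rule~\ref{rule}. Starting with $Y=\emptyset$ and a single empty
bag, we maintain a set $Y$ and a tree decomposition of $\torso(Y)$ with bags of
size less than $2s$, such that
\begin{equation}
\text{every component $W$ of $G-Y$ that meets a minimal $k$-backdoor has }
|N(W)|<s. \tag{$*$}
\end{equation}
While $G-Y$ has a component $W$ with $|N(W)|<s$, we form a new bag $L$ as follows.
If $|N[W]|\le s$, let $L=N[W]$. Otherwise choose $S$ with
$N(W)\subseteq S\subseteq N[W]$ and $|S|=s$, compute $P$ by
Lemma~\ref{lem:split}, and let $L=S\cup(P\cap W)$. Attach $L$ to a bag that
contains the clique $N(W)$, and replace $Y$ by $Y\cup L$.

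We have $|L|<2s$, and the vertices of $L$ that were already in $Y$ are those of
$N(W)$. An edge of the new torso either is an edge of the old one or has an end in
$W$, and in the latter case both its ends are in $L$. So we again have a tree
decomposition of the torso.

To check $(*)$, let $W'\subseteq W$ be a new component that meets a minimal
$k$-backdoor. Then $L=S\cup(P\cap W)$, so $W'$ avoids $P$ and lies in a component
$K$ of $G-P$. Since $N(W')\subseteq L\subseteq S\cup P$ and
$N(W')\subseteq K\cup P$, we get $N(W')\subseteq(K\cap S)\cup P$. This set has
fewer than $s$ elements by Lemma~\ref{lem:split}.

Each round enlarges $Y$, so there are at most $|V|$ rounds. At the end every
component $W$ of $G-Y$ has $|N(W)|\ge s$. By $(*)$, the set $Y$ then contains
every minimal $k$-backdoor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=0,1,2,\dots$, run the algorithm of Theorem~\ref{thm:cover} and pass its
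output, if any, to Lemma~\ref{lem:use}. Stop as soon as satisfiability is decided.
Every $k$-backdoor contains a minimal one, so this happens at the latest when $k$
reaches the backdoor-treewidth. Round $k$ takes time
$2^{2^{\bigoh(k^2)}}|\I|^{\bigoh(1)}$.
\end{proof}

\subsection{Exact Detection and Counting}

Here we use two classical results, both of which are also used in~\cite{GRS}. The
first is Courcelle's theorem~\cite{Courcelle,ALS}. Given a relational structure, a
tree decomposition of width $w$ in which each of its tuples lies in a bag, and a
monadic second-order (MSO) formula $\varphi(Z)$, one can find a set $Z$ satisfying
$\varphi$, or report that none exists, in time $f(w,|\varphi|)$ times a
polynomial, where $f$ is computable. The second is that from $k$ one can compute a
finite list of graphs such that a graph has treewidth at most $k$ if and only if
none of them is a minor of it~\cite{Lagergren}.

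\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Compute $Y$ by Theorem~\ref{thm:cover}, and put $H=\torso(Y)$. It suffices to
search for a $k$-backdoor $Z\subseteq Y$. If $\emptyset$ violates a constraint
whose scope avoids $Y$, there is none. Otherwise, add to $H$ a $j$-ary relation
$R_{j,J}$ for each $1\le j\le r$ and $J\subseteq\{1,\dots,j\}$. For each
constraint $c$ whose scope meets $Y$, list $\var(c)\cap Y$ as $(y_1,\dots,y_j)$,
and put this tuple into $R_{j,J}$ whenever $\{y_i:i\in J\}$ violates $c$. Each
such tuple is a clique of $H$, and so lies in a bag.

A set $Z\subseteq Y$ is a backdoor if and only if no tuple $(y_1,\dots,y_j)$ of
any $R_{j,J}$ has $\{i:y_i\in Z\}=J$. Two vertices are adjacent in $\torso(Z)$ if
and only if $H$ has a path between them with no internal vertex in $Z$. This
adjacency is MSO-definable, and hence so is the statement that $\torso(Z)$ has none
of the forbidden minors for treewidth $k$. Thus the $k$-backdoors inside $Y$ are
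defined by an MSO formula computable from $k$, and Courcelle's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Apply Theorem~\ref{thm:detect} for $k=0,1,2,\dots$ until it returns a
$k$-backdoor $X$. Compute a tree decomposition of $\torso(X)$ of width at most
$k$, which is possible in \FPT\ time~\cite{Bodlaender}. For a component $W$ of
$G-X$ and $\alpha\colon N(W)\to\D$, the constraints that meet $W$ reduce under
$\alpha$ to an instance in $\CSP(\Gamma)$ with variable set $W$. Let $f_W(\alpha)$
be its number of solutions, which can be computed in polynomial time.
Proposition~\ref{prop:dp}, applied to the tables $f_W$ and the $0/1$ tables of the
constraints with scope inside $X$, gives the number of solutions of~$\I$.
\end{proof}

\section{Concluding Remarks}

We have shown that all minimal backdoors of width at most $k$ lie in one set of
width $2^{\bigoh(k^2)}$, that this set can be found by minimum cuts, and that the
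results of~\cite{GRS} follow from it. Sections~\ref{sec:sep} and~\ref{sec:algo}
find this set using only the fact that being a backdoor is a conjunction of
conditions on cliques of bounded size. They therefore apply to any other notion of
modulator of this form. Our argument leaves open whether the dependence on $k$ in
Theorem~\ref{thm:main} can be made single-exponential for every tractable finite
language.

\end{document}
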